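\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Ergodicity Criteria for Time Changed Symmetric Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Z.-Q.~Chen and J.~Wang on Poincar\'e, super Poincar\'e and weak Poincar\'e inequalities for time changed symmetric $\alpha$-stable processes on the line. All three inequalities come from one variance estimate, which is proved by a change of variables and the triangle inequality. No Lyapunov function, Green function or Sobolev inequality is used. The rate obtained in the super Poincar\'e inequality is slightly better than the original one.
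\end{abstract}

\section{Introduction and Main Results}

How strongly must a recurrent stable process be accelerated far from the origin if it is to reach equilibrium at a given speed? Chen and Wang \cite{CW} showed that for an index $\alpha\in(1,2)$ the answer is found by comparing the acceleration with $|x|^\alpha$. In this paper we derive their theorem directly from the behavior of the energy under dilations.

Let $X$ be the symmetric $\alpha$-stable process on $\R$ generated by $-(-\Delta)^{\alpha/2}$, where $\alpha\in[1,2)$. Throughout, $a$ is a positive Borel function such that $a$ and $1/a$ are locally bounded and $\mu(dx):=a(x)^{-1}dx$ has total mass one. Put
$$
Y_t=X_{\tau_t},\qquad \tau_t=\inf\Big\{s>0:\int_0^s a(X_u)^{-1}du>t\Big\},\qquad P_tf(x)=\Ee_xf(Y_t).
$$
We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_p$ for the norm of $L^p(\R;\mu)$.

From the general theory of time changes \cite[Section 5.2 and (6.5.4)]{CF} we take the following description of $Y$. It is a conservative, right continuous, $\mu$-symmetric Markov process. Its Dirichlet form is
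$$
\EE(f,f)=\frac{C_{1,\alpha}}2\int_\R\int_\R\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha}}\,dy\,dx,
\qquad \FF^\mu=\{f\in L^2(\R;\mu):\EE(f,f)<\infty\},
$$
where $C_{1,\alpha}=\frac{\alpha2^{\alpha-1}\Gamma((1+\alpha)/2)}{\sqrt\pi\,\Gamma(1-\alpha/2)}$, and $C_c^\infty(\R)$ is a core for this form.

\subsection{Main Results}

For $r\ge0$ let
$$
\Phi(r)=\inf_{|x|\ge r}\frac{a(x)}{(1+|x|)^\alpha},\qquad
\Phi_0(r)=\inf_{|x|\le r}\frac{a(x)}{(1+|x|)^\alpha},
$$
$$
K(r)=\sup_{|x|\le r}\frac1{a(x)},\qquad k(r)=\inf_{|x|\le r}\frac1{a(x)},\qquad
K_0=\frac{K^{1+1/\alpha}}{k^2},\qquad K_1=\frac{K^{1/\alpha}}{k}\le K_0 .
$$
Inverses are generalized ones: $F^{-1}(u)=\inf\{r>0:F(r)\ge u\}$ for non-decreasing $F$, and $F^{-1}(u)=\inf\{r>0:F(r)\le u\}$ for non-increasing $F$.

The following is \cite[Theorem 1.2]{CW}. The version of (ii) with $K_1$ is a small addition.

\begin{theorem}\label{T:main}
Let $1<\alpha<2$.
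\begin{itemize}
\item[\rm(i)] If $\lim_{r\to\infty}\Phi(r)>0$, then there is $C>0$ such that
\begin{equation}\label{e:P}
\mu\big((f-\mu(f))^2\big)\le C\,\EE(f,f),\qquad f\in\FF^\mu,
\end{equation}
or, equivalently,
\begin{equation}\label{e:exp}
\|P_tf-\mu(f)\|_2\le e^{-t/C}\|f\|_2,\qquad t>0,\ f\in L^2(\R;\mu).
\end{equation}

\item[\rm(ii)] If $\lim_{r\to\infty}\Phi(r)=\infty$, then there are $C_1,C_2>0$ such that
\begin{equation}\label{e:SP}
\mu(f^2)\le r\,\EE(f,f)+\beta(r)\mu(|f|)^2,\qquad r>0,\ f\in\FF^\mu,
\end{equation}
where
$$
\beta(r)=C_1\big(1+r^{-1/\alpha}K_0\circ\Phi^{-1}(C_2/r)\big).
$$
Here $K_0$ may be replaced by $K_1$. If, for either choice, $\int_{u_0}^\infty\beta^{-1}(u)u^{-1}du<\infty$ for some $u_0>0$, then there is $C_3>0$ such that, with $C$ as in \eqref{e:exp},
\begin{equation}\label{e:unif}
\sup_{x\in\R}|P_tf(x)-\mu(f)|\le C_3e^{-t/C}\|f\|_2,\qquad t>1,\ f\in L^2(\R;\mu).
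\end{equation}
In particular, $\sup_x\|P_t(x,\cdot)-\mu\|_{TV}:=\sup_x\sup_{0\le f\le1}|P_tf(x)-\mu(f)|\le C_3e^{-t/C}$ for $t>1$.

\item[\rm(iii)] With no growth condition on $a$, and so in particular when $\lim_{r\to\infty}\Phi_0(r)=0$, there is $C_4>0$ such that
\begin{equation}\label{e:WP}
\mu(f^2)\le\eta(r)\EE(f,f)+r\|f\|_\infty^2,\qquad r>0,\ f\in\FF^\mu,\ \mu(f)=0,
\end{equation}
where
$$
\eta(r)=C_4\inf\Big\{\frac1{\Phi_0(s)}:\ \mu((-s,s))\ge\frac1{1+r}\Big\}.
$$
Hence
\begin{equation}\label{e:slow}
\|P_tf-\mu(f)\|_2^2\le\xi(t)\big(\|f\|_2^2+\|f\|_\infty^2\big),\qquad t>0,\ f\in L^2(\R;\mu),
\end{equation}
where $\xi(t)=2\inf\{r>0:-\eta(r)\log r\le2t\}$ tends to $0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{CW} rests on a drift condition for a truncated generator, obtained from Sandri\'c's asymptotics \cite{Sa} in terms of hypergeometric functions. It also needs an integration by parts formula, a local Poincar\'e inequality, and a local super Poincar\'e inequality deduced from a Sobolev inequality.

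Later, for continuous $a$, T.~Wang \cite{TW} proved that \eqref{e:P} holds if and only if $\sup_{s>0}s^{\alpha-1}\mu(\{|x|\ge s\})<\infty$. He used the explicit Green function of $X$ killed at the origin and a variational formula for Dirichlet eigenvalues. Huang and T.~Wang \cite{HW} characterized the weights for which \eqref{e:SP} holds with some $\beta$, by estimating the Green function of the complement of an interval. We do not reprove these two characterizations. Related inequalities in all dimensions can be found in \cite{WZ}.

Our only tool is a fractional Hardy inequality on an interval (Lemma \ref{L:hardy}). As in \cite{TW}, we compare a function with its value at one point $z$. This bounds its variance on any set where $|x-z|^\alpha/a(x)$ is bounded (Lemma \ref{L:var}). Taking the set to be $\R$ gives (i), taking $(-s,s)$ gives (iii), and summing over a partition gives (ii). In the partition, the two unbounded ends of the line are put in the same cell as a short interval containing the origin. As a result the tails need no separate treatment.

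The Hardy inequality itself is classical; see \cite{KMP}, and \cite{BD,FS} for sharp constants. The device by which we prove it, a dilation followed by the reverse triangle inequality, appears in Kijaczko \cite[proof of Theorem 6]{Ki}. He applies it to second differences on the half-line and notes that it works for first differences too. Summing Poincar\'e inequalities over small cells is a familiar route to Nash type inequalities, and the passage from local to weak Poincar\'e inequalities is due to R\"ockner and F.-Y.~Wang \cite{RW}. Our contribution is the reduction of the whole theorem, rates included, to Lemma \ref{L:var}.

\begin{example}
Let $a(x)=c(1+|x|)^\gamma$ with $\gamma>\alpha>1$. Then $\Phi(r)=c(1+r)^{\gamma-\alpha}$ and $K_1(r)$ is a multiple of $(1+r)^\gamma$. So \eqref{e:SP} holds with $\beta(r)=c'(1+r^{-\kappa})$ and $\kappa=\frac1\alpha+\frac{\gamma}{\gamma-\alpha}$. The exponent in \cite[Example 1.3]{CW} is $\frac1\alpha+\frac{2\gamma}{\gamma-\alpha}$. We do not claim that $\kappa$ is optimal; see \cite{HW} for the sharp Nash inequalities for this weight.
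\end{example}

Section 2 recalls how the three inequalities control the semigroup. The inequalities themselves are proved in Section 3. The Appendix, which is not needed for Theorem \ref{T:main}, treats the companion result of \cite{CW} for $\alpha=1$.

\section{Functional inequalities and the semigroup}

The implications below are standard, and \cite{CW} quotes them from \cite{W}. Part (b) is Nash's argument (see also \cite{Co}), and part (c) is from \cite{RW}. We include proofs for completeness.

\begin{proposition}\label{P:semi}
{\rm(a)} The inequalities \eqref{e:P} and \eqref{e:exp} are equivalent.

{\rm(b)} Suppose that \eqref{e:exp} holds, and that \eqref{e:SP} holds with a non-increasing $\beta$ such that $\beta^{-1}(u)/u$ is integrable at infinity. Then \eqref{e:unif} holds.

{\rm(c)} The inequality \eqref{e:WP} implies \eqref{e:slow}, and $\xi(t)\to0$ as $t\to\infty$.
\end{proposition}

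\begin{proof}
The operators $P_t$ preserve $\mu$-means and contract each $L^p(\R;\mu)$. For $g\in L^2(\R;\mu)$, the function $w(t)=\frac12\|P_tg\|_2^2$ satisfies $w'(t)=-\EE(P_tg,P_tg)$ for $t>0$.

(a) Both inequalities say that the generator, restricted to functions of mean zero, has spectrum in $(-\infty,-1/C]$.

(b) Choose $u_0>0$ with $\int_{u_0}^\infty\beta^{-1}(u)u^{-1}du<1$. Let $\|g\|_1=1$, and suppose that $w(1)>u_0$. For $0<t\le1$ and any $r$ with $\beta(r)\le w(t)$, inequality \eqref{e:SP} gives $w(t)\le-rw'(t)$. Thus $w\le-w'\beta^{-1}(w)$ on $(0,1]$, and
$$
1\le\int_0^1\frac{-w'\,\beta^{-1}(w)}{w}\,dt=\int_{w(1)}^{w(0)}\frac{\beta^{-1}(u)}u\,du<1,
$$
a contradiction. Hence $\|P_1g\|_2\le c\|g\|_1$ for all $g\in L^2(\R;\mu)$, with $c=\sqrt{2u_0}$. By symmetry,
\begin{equation}\label{e:ultra}
|P_1g(x)|\le c\|g\|_2
\end{equation}
for all $x$ outside a Lebesgue null set $N=N(g)$.

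To remove $N$, fix $x\in\R$ and first let $g\in C_b(\R)$. Since $X_s$ has a density,
$$
\int_0^\infty\I_N(Y_s)\,ds=\int_0^\infty\I_N(X_s)a(X_s)^{-1}ds=0\qquad\Pp_x\text{-a.s.}
$$
So $|P_{1+s}g(x)|=|\Ee_xP_1g(Y_s)|\le c\|g\|_2$ for almost every $s>0$. Letting $s\downarrow0$ and using the right continuity of $Y$, we get \eqref{e:ultra} at $x$. It extends to bounded Borel $g$ because $C_b(\R)$ is dense in $L^2(\R;\mu+P_1(x,\cdot))$, and then to all $g\in L^2(\R;\mu)$ by monotone convergence. Now take $g=P_{t-1}f-\mu(f)$ and use \eqref{e:exp}. This gives \eqref{e:unif} with $C_3=ce^{1/C}$.

(c) We may assume that $f$ is bounded. With $g=f-\mu(f)$, inequality \eqref{e:WP} gives $2w\le-\eta(r)w'+r\|g\|_\infty^2$. Therefore
$$
\|P_tg\|_2^2\le e^{-2t/\eta(r)}\|g\|_2^2+r\|g\|_\infty^2 .
$$
If $-\eta(r)\log r\le2t$, the right side is at most
$$
r\big(\|g\|_2^2+2\mu(f)^2+2\|f\|_\infty^2\big)\le2r\big(\|f\|_2^2+\|f\|_\infty^2\big).
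$$
This proves \eqref{e:slow}. Each fixed $r>0$ satisfies $-\eta(r)\log r\le2t$ for large $t$, so $\xi(t)\to0$.
\end{proof}

\section{Proofs}

In this section $1<\alpha<2$. For an interval $I\subset\R$, bounded or not, put
$$
\EE_I(f)=\frac{C_{1,\alpha}}2\int_I\int_I\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha}}\,dy\,dx .
$$
For disjoint intervals $I_j$ we have $\sum_j\EE_{I_j}(f)\le\EE(f,f)$. Define $H\in(0,\infty)$ by
$$
\frac1H=\frac{C_{1,\alpha}}2\int_0^1\big(1-t^{(\alpha-1)/2}\big)^2dt .
$$

\begin{lemma}\label{L:hardy}
For every interval $I$, every $z\in I$ and every $f\in C_c^\infty(\R)$,
$$
\int_I\frac{(f(x)-f(z))^2}{|x-z|^\alpha}\,dx\le H\,\EE_I(f).
$$
\end{lemma}

\begin{proof}
By translation we may take $z=0$. Let $g=f-f(0)$ and $g_t(x)=g(tx)$, and let $\|\cdot\|$ be the norm of $L^2(I;|x|^{-\alpha}dx)$. Since $|g(x)|\le c(1\wedge|x|)$, we have $\|g\|<\infty$. For $0<t<1$ we have $tI\subset I$, so a change of variables gives $\|g_t\|\le t^{(\alpha-1)/2}\|g\|$. By the triangle inequality,
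$$
\|g-g_t\|\ge\big(1-t^{(\alpha-1)/2}\big)\|g\| .
$$
In $\EE_I(f)$, keep only the points $y$ between $0$ and $x$, and substitute $y=tx$. This yields
$$
\EE_I(f)\ge\frac{C_{1,\alpha}}2\int_0^1\frac{\|g-g_t\|^2}{(1-t)^{1+\alpha}}\,dt\ge\frac{\|g\|^2}{H}.
$$
\end{proof}

\begin{lemma}\label{L:var}
Let $I$ be an interval, $z\in I$, and $A\subset I$ a Borel set with $\mu(A)>0$. If $|x-z|^\alpha\le Ma(x)$ for all $x\in A$, then
\begin{equation}\label{e:key}
\mu(f^2\I_A)\le HM\,\EE_I(f)+\frac{\mu(f\I_A)^2}{\mu(A)},\qquad f\in\FF^\mu .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous for the norm $(\EE(f,f)+\mu(f^2))^{1/2}$, so we may take $f\in C_c^\infty(\R)$. Then, by Lemma \ref{L:hardy},
$$
\mu(f^2\I_A)-\frac{\mu(f\I_A)^2}{\mu(A)}=\min_{c\in\R}\int_A(f-c)^2d\mu
\le\int_A\frac{(f(x)-f(z))^2}{a(x)}\,dx\le HM\,\EE_I(f).
$$
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:main}(i)}]
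The hypothesis and the local boundedness of $1/a$ give $\Phi(0)>0$. With $A=I=\R$, $z=0$ and $M=1/\Phi(0)$, inequality \eqref{e:key} is \eqref{e:P} with $C=H/\Phi(0)$. Proposition \ref{P:semi}(a) gives the rest.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:main}(ii)}]
Given $r>0$, put
$$
M=\frac r{2H},\qquad R=\Phi^{-1}(1/M),\qquad h=\Big(\frac M{K(R)}\Big)^{1/\alpha}.
$$
The hypothesis makes $R$ finite. As $r\downarrow0$ we have $R\to\infty$ and $h\to0$, so there is $r_0>0$ such that $h\le R$ whenever $r\le r_0$.

Let $r\le r_0$. Cut $[-R,R]$ into disjoint intervals $I_0,\dots,I_n$ with lengths in $[h/2,h]$, numbered so that $0\in I_0$. The sets
$$
A_0=I_0\cup\{|x|>R\},\qquad A_j=I_j\quad(1\le j\le n)
$$
partition $\R$, and each has $\mu$-measure at least $hk(R)/2$.

By the choice of $h$, we have $|x-z|^\alpha\le Ma(x)$ whenever $x$ and $z$ lie in the same $I_j$. By the choice of $R$, we have $|x|^\alpha\le a(x)/\Phi(|x|)\le Ma(x)$ whenever $|x|>R$. So Lemma \ref{L:var} applies to $A_0$ with $I=\R$ and $z=0$. It applies to every other $A_j$ with $I=I_j$ and any $z\in I_j$. Adding these inequalities,
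\begin{align*}
\mu(f^2)&\le\frac r2\Big(\EE(f,f)+\sum_{j=1}^n\EE_{I_j}(f)\Big)+\frac2{hk(R)}\sum_{j=0}^n\mu(|f|\I_{A_j})^2\\
&\le r\,\EE(f,f)+2(2H)^{1/\alpha}\,r^{-1/\alpha}K_1(R)\,\mu(|f|)^2 .
\end{align*}
This is \eqref{e:SP} for $r\le r_0$, with $C_2=2H$ and with $K_1$ in place of $K_0$. For $r>r_0$, use the inequality at $r_0$ and enlarge $C_1$. The version with $K_0$ follows because $K_1\le K_0$.

For both choices $\beta$ is non-increasing. So \eqref{e:unif} follows from (i) and Proposition \ref{P:semi}(b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:main}(iii)}]
Let $A=(-s,s)$ satisfy $p:=\mu(A)\ge1/(1+r)$, and put $q=1-p$. Apply Lemma \ref{L:var} with $I=\R$, $z=0$ and $M=1/\Phi_0(s)$. If $\mu(f)=0$, then $|\mu(f\I_A)|=|\mu(f\I_{A^c})|\le q\|f\|_\infty$. Also $\mu(f^2\I_{A^c})\le q\|f\|_\infty^2$. Hence
$$
\mu(f^2)\le\frac H{\Phi_0(s)}\,\EE(f,f)+\Big(\frac{q^2}p+q\Big)\|f\|_\infty^2,
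$$
and $q^2/p+q=q/p\le r$. Taking the infimum over $s$ gives \eqref{e:WP} with $C_4=H$. Proposition \ref{P:semi}(c) completes the proof.
\end{proof}

\section{Appendix: the case $\alpha=1$}

For $\alpha=1$ the constant $H$ is infinite, but the dilation argument still works away from the origin. It gives \cite[Theorem 1.5]{CW}, with $K/k$ in place of $(K/k)^2$. We keep the assumption that $1/a$ is locally bounded, which is needed for the rate in that theorem to be finite.

\begin{theorem}
Let $\alpha=1$ and $1<\delta<b$. Suppose that $\liminf_{|x|\to\infty}a(x)/|x|^b>0$, and put
$$
\Psi(r)=(1+r)^{b-\delta}\inf_{|x|\ge r}\frac{a(x)}{(1+|x|)^b}.
$$
Then \eqref{e:P} and \eqref{e:exp} hold for some $C>0$. Moreover, for some $C_1,C_2>0$, \eqref{e:SP} holds with
$$
\beta(r)=C_1\big(1+r^{-1}(K/k)\circ\Psi^{-1}(C_2/r)\big).
$$
\end{theorem}

\begin{proof}
It suffices to treat functions $f$ that differ from an element of $C_c^\infty(\R)$ by a constant. Let $f_I$ be the Lebesgue mean of $f$ on a bounded interval $I$. Since $C_{1,1}=1/\pi$,
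\begin{equation}\label{e:loc}
\int_I(f-f_I)^2dx=\frac1{2|I|}\int_I\int_I(f(x)-f(y))^2dy\,dx\le\pi|I|\,\EE_I(f).
\end{equation}
Let $\|\cdot\|$ now be the norm of $L^2(\{|x|>1\};|x|^{-\delta}dx)$, and let $f_t(x)=f(tx)$. For $\frac14\le t\le\frac12$, a change of variables gives $\|f_t\|^2\le2^{1-\delta}\|f\|^2+4\int_{-1}^1f^2dx$. Hence
$$
\big(1-2^{(1-\delta)/2}\big)\|f\|\le\|f-f_t\|+2\Big(\int_{-1}^1f^2dx\Big)^{1/2}.
$$
Since $|x|^{-\delta}\le|x|^{-1}$ for $|x|>1$, the substitution $y=tx$ gives $\int_0^1\|f-f_t\|^2dt\le2\pi\EE(f,f)$. Squaring the last display and integrating over $t\in[\frac14,\frac12]$, we obtain
\begin{equation}\label{e:tail}
\|f\|^2\le c_1\Big(\EE(f,f)+\int_{-1}^1f^2dx\Big)\le c_2\big(\EE(f,f)+\mu(f^2)\big).
\end{equation}
Apply the first inequality to $f-f_{[-1,1]}$ and use \eqref{e:loc}. Since $1/a(x)\le c_3(1\vee|x|)^{-\delta}$, this proves \eqref{e:P}, and so \eqref{e:exp}.

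Next put $R=\Psi^{-1}(4c_2/r)$ and $h=r/(4\pi K(R))$. As before, it is enough to consider $r$ so small that $r\le2$ and $h\le1\le R$. For $|x|>R$ we have $a(x)\ge\Psi(|x|)|x|^\delta\ge4c_2|x|^\delta/r$. So \eqref{e:tail} gives
$$
\mu(f^2\I_{\{|x|>R\}})\le\frac r4\,\EE(f,f)+\frac12\,\mu(f^2).
$$
Cut $[-R,R]$ into disjoint intervals $I_j$ with lengths in $[h/2,h]$. By \eqref{e:loc},
$$
\mu(f^2\I_{I_j})\le\int_{I_j}(f-f_{I_j})^2d\mu+\frac{\mu(f\I_{I_j})^2}{\mu(I_j)}
\le\frac r4\,\EE_{I_j}(f)+\frac{2\mu(|f|\I_{I_j})^2}{hk(R)} .
$$
Adding these inequalities and rearranging, we get
$$
\mu(f^2)\le r\,\EE(f,f)+\frac{16\pi K(R)}{r\,k(R)}\,\mu(|f|)^2 .
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} K. Bogdan and B. Dyda, The best constant in a fractional Hardy inequality. \emph{Math. Nachr.} {\bf 284} (2011), 629--638.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.

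\bibitem{CW} Z.-Q. Chen and J. Wang, Ergodicity for time-changed symmetric stable processes. \emph{Stochastic Process. Appl.} {\bf 124} (2014), 2799--2823. arXiv:1312.5042.

\bibitem{Co} T. Coulhon, Ultracontractivity and Nash type inequalities. \emph{J. Funct. Anal.} {\bf 141} (1996), 510--539.

\bibitem{FS} R. L. Frank and R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.} {\bf 255} (2008), 3407--3430.

\bibitem{HW} L.-J. Huang and T. Wang, Symmetry and functional inequalities for stable L\'evy-type operators. arXiv:2312.05569.

\bibitem{Ki} M. Kijaczko, Reverse fractional Hardy inequalities and improvements of the classical weighted Hardy and Rellich inequalities. arXiv:2612.34420.

\bibitem{KMP} N. Krugljak, L. Maligranda and L.-E. Persson, On an elementary approach to the fractional Hardy inequality. \emph{Proc. Amer. Math. Soc.} {\bf 128} (2000), 727--734.

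\bibitem{RW} M. R\"ockner and F.-Y. Wang, Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} {\bf 185} (2001), 564--603.

\bibitem{Sa} N. Sandri\'c, Long-time behavior of stable-like processes. \emph{Stochastic Process. Appl.} {\bf 123} (2013), 1276--1300.

\bibitem{W} F.-Y. Wang, \emph{Functional Inequalities, Markov Semigroups and Spectral Theory}. Science Press, Beijing, 2005.

\bibitem{WZ} J. Wang and L. Zhang, Functional inequalities for time-changed symmetric $\alpha$-stable processes. \emph{Front. Math. China} {\bf 16} (2021), 595--622.

\bibitem{TW} T. Wang, Exponential and strong ergodicity for one-dimensional symmetric stable jump diffusions. arXiv:2104.07947.

\end{thebibliography}

\end{document}
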